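\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\partial}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\codim}{codim}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Persistent Resonance and Generic Hyperbolicity of\\ Time-Periodic Solutions to Semilinear Wave Equations}
\author{Claude}
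\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Forced frequency locking for 1D semilinear wave equations is known under a non-resonance condition and a nondegeneracy condition. We ask whether these conditions hold for a generic nonlinearity. For non-resonance the answer is no, and the Kupka--Smale theorem is false for such equations. We find open sets of nonlinearities, containing damped equations with a quadratic nonlinear term, for which there are families of classical periodic solutions with arbitrarily many parameters. The period of these solutions is exactly the round-trip time of the characteristics, their smoothness is high but finite, and frequency locking fails for them. For nondegeneracy the answer is yes: generically, every non-resonant periodic solution is hyperbolic.
\end{abstract}

\section{Introduction}

A self-oscillation of an autonomous ODE is, as a rule, isolated. It can be entrained by a weak force whose period is close to its own, and the force selects finitely many phases. The words ``as a rule'' are justified by the theorem of I.~Kupka \cite{Kupka} and S.~Smale \cite{Smale}, according to which all periodic orbits of a generic vector field are hyperbolic. In particular, there are at most countably many of them.

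Generic hyperbolicity of periodic orbits is also known for retarded functional-differential equations \cite{MP} and for scalar parabolic equations on the circle \cite{JR}; see \cite{BJR} for a discussion of higher space dimensions. The genericity theorems for damped wave equations \cite{BR,Joly} concern gradient systems, which have no nonstationary periodic solutions. The problem of extending the Kupka--Smale theorem to further classes of PDEs is raised in \cite[Section 5]{JR2}.

We consider classical, i.e.\ $C^2$-smooth, solutions on $\Omega:=\R\times[0,\pi]$ to the problem
\begin{equation}\label{eq}
u_{tt}-u_{xx}+b(x,u,u_t,u_x)=0,\qquad u(t,0)=u(t,\pi)=0,
\end{equation}
and to its forced version
\begin{equation}\label{forced}
u_{tt}-u_{xx}+b(x,u,u_t,u_x)=\ve f(t/T,x),\qquad u(t,0)=u(t,\pi)=0.
\end{equation}
The function $f$ is smooth and $1$-periodic in its first argument. The nonlinearity belongs to the Fr\'echet space $\B:=C^\infty([0,\pi]\times\R^3)$, with locally uniform convergence of all derivatives.

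I.~Kmit and L.~Recke \cite{KR} proved forced frequency locking for equations of this type (with a Robin condition at the right end) under two kinds of hypotheses on the unforced periodic solution. One is nondegeneracy, as for ODEs. The other is a non-resonance condition, which is specific to hyperbolic PDEs. Conditions of this kind also underlie the Fredholm and regularity theory in \cite{KR2,KR3,KR4}. The examples in \cite{KR,KR3} showing that non-resonance cannot be dropped are undamped linear problems, and any small damping removes their resonance. One could therefore expect both hypotheses to be generic. We show that resonance can be irremovable, and that it is the only obstacle to generic hyperbolicity.

Let us fix the terminology. We write $ju:=(u,u_t,u_x)$ and $[S_\vp u](t,x):=u(t+\vp,x)$, and $\|\cdot\|_j$ is the supremum norm of the derivatives up to order $j$. For a periodic solution $u$ to \eqref{eq} put $b_i(t,x):=\de_ib(x,ju(t,x))$, $i=2,3,4$, and
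\begin{equation}\label{Gamma}
\Gamma(s):=\frac12\int_0^\pi\big[(b_3-b_4)(s+x,x)+(b_3+b_4)(s+2\pi-x,x)\big]\,dx .
\end{equation}
A short wave which leaves $x=0$ at time $s$ returns at time $s+2\pi$, multiplied by $e^{-\Gamma(s)}$. We call $u$ \emph{non-resonant} if, for some integer $n_0\ge1$,
\begin{equation}\label{nonres}
\sum_{i=0}^{n_0-1}\Gamma(s+2\pi i)\ne0\quad\text{for all }s\in\R,
\end{equation}
and \emph{resonant} otherwise. The condition in \cite{KR} corresponds to $n_0=1$.

\subsection{Results for resonant solutions}

Fix an integer $m\ge1$ and an odd integer $k\ge5$, and set
\begin{equation}\label{bstar}
\mu:=k+\tfrac32,\qquad b_*(x,u,u_t,u_x):=\sin(2mx)\,\big(u_x^2-\mu m^2u^2\big).
\end{equation}

\begin{theorem}\label{thm1}
There exist a neighborhood $\mathcal U$ of $b_*$ in $\B$, an open ball $\mathcal C\subset\R^{2m-1}$ and a map $(b,c)\in\mathcal U\times\mathcal C\mapsto u_{b,c}$, continuous with respect to $\|\cdot\|_k$, with the following properties for all $b\in\mathcal U$ and $c\in\mathcal C$.

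(i) {\bf non-isolated solutions:} The function $u_{b,c}$ is a classical solution to \eqref{eq} with minimal period $2\pi$. If $c'\ne c$, then $u_{b,c'}$ is not a time shift of $u_{b,c}$.

(ii) {\bf resonance and finite smoothness:} The solution $u_{b,c}$ is resonant. It belongs to $C^{k+1}(\Omega)$, but not to $C^{k+2}(\Omega)$.

(iii) {\bf every phase survives if $T=2\pi$:} For every $f$ there is $\ve_0>0$ such that \eqref{forced} with $T=2\pi$ has $2\pi$-periodic solutions $u^{\ve,\vp}$, depending continuously on $(\ve,\vp)\in(-\ve_0,\ve_0)\times\R$, with $u^{0,\vp}=S_\vp u_{b,c}$.

(iv) {\bf no phase survives if $T\ne2\pi$:} For every $f$ and every $C_0>0$ there is $\delta_0>0$ such that, if $|\ve|<\delta_0$ and $0<|T-2\pi|<\delta_0$, then \eqref{forced} has no $T$-periodic solution with
$$
\|u\|_{k+1}\le C_0\quad\text{and}\quad \min_{\vp\in\R}\ \max_{[0,2\pi]\times[0,\pi]}|u-S_\vp u_{b,c}|<\delta_0 .
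$$
\end{theorem}

No symmetry or other structure is imposed on $b\in\mathcal U$. In particular, one may add damping.

\begin{corollary}\label{cor}
For every sufficiently small $\gamma>0$, the Dirichlet problem for
$$
u_{tt}+\gamma u_t-u_{xx}+\sin(2x)\big(u_x^2-\tfrac{13}2u^2\big)=0
$$
has uncountably many periodic orbits of class $C^6$, and so do all its sufficiently small perturbations in $\B$. Hence the Kupka--Smale theorem fails for \eqref{eq}, and it fails already for the damped wave equations $u_{tt}+\gamma u_t=u_{xx}+g(x,u,u_x)$.
\end{corollary}

\subsection{Results for non-resonant solutions}

Let $u$ be a nonstationary, non-resonant solution to \eqref{eq} with minimal period $T$. Its linearization is
\begin{equation}\label{lin}
Lh:=h_{tt}-h_{xx}+b_2h+b_3h_t+b_4h_x=0,\qquad h(t,0)=h(t,\pi)=0 .
\end{equation}
We call $\rho\in\C$ with $|\rho|=1$ \emph{critical} if \eqref{lin} has a complex-valued classical solution $h$, which is not a multiple of $u_t$, such that
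\begin{equation}\label{crit}
S_Th=\rho h+c\,u_t\quad\text{for some }c\in\C .
\end{equation}
For $\rho\ne1$ one can achieve $c=0$ by adding a multiple of $u_t$ to $h$, so this says that $\rho$ is a Floquet multiplier. For $\rho=1$ it says that the trivial multiplier is not algebraically simple. The solution $u$ is \emph{nondegenerate} if $1$ is not critical, and \emph{hyperbolic} if no $\rho$ is critical.

\begin{theorem}\label{thm2}
There is a residual set $\mathcal R\subset\B$ such that, for $b\in\mathcal R$, every nonstationary, non-resonant periodic solution to \eqref{eq} is hyperbolic.
\end{theorem}

\begin{remark}\label{subchar}
The proof gives the same statement for the Whitney topology. In that topology the subcharacteristic condition $|\de_4b|<\de_3b$ defines an open set of nonlinearities, and it implies $\Gamma>0$. So, generically in this set, \emph{all} nonstationary periodic solutions are hyperbolic. By Corollary \ref{cor}, the weaker condition $\de_3b>0$ is not enough.
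\end{remark}

\begin{remark}\label{Robin}
Theorem \ref{thm2} remains true with a Robin condition at $x=\pi$; the changes are listed at the end of Section \ref{sec4}. Thus the nondegeneracy hypotheses of \cite[Theorem 1.7]{KR} hold generically, and generically every non-resonant self-oscillation covered by that theorem locks as described there.
\end{remark}

\subsection{Further remarks}

\begin{remark}
The mechanism behind Theorem \ref{thm1} is the following. For $T=2\pi$, the trace $y=u_x(\cdot,0)$ solves a scalar equation $Ay'+Q=0$, where $A$ and $Q$ depend nonlocally on $y$, are as smooth as $y$, and $A$ vanishes exactly where $\Gamma$ does. We arrange that $A$ has $2m$ zeros per period and that all of them are nodes, i.e.\ all nearby solutions pass through them with a tangency of high order. Then each of the $2m$ arcs between the zeros carries a free constant, and this situation is stable under perturbations.
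\end{remark}

\begin{remark}
Several ingredients have a history. The reduction of 1D hyperbolic problems to neutral delay equations is classical \cite{CK}, and so is the bifurcation equation for weakly nonlinear waves of period $2\pi$ \cite{Rab}. For the Rayleigh wave equation, that equation is known to have many solutions with discontinuous derivatives \cite{FHH,Hall}. Our nodes correspond to folded nodes of slow-fast systems \cite{SW}, and assertion (iv) is related to the turning point phenomenon of \cite{AO}. The iteration in two norms follows T.~Kato \cite{Kato}. Lemma \ref{Fred} and the smoothness of non-resonant solutions are variants of results in \cite{KR2,KR3}. The proof of Lemma \ref{anal} uses an idea of E.~N.~Dancer \cite{Dancer}. Localizing perturbations by an injectivity property, as in Lemma \ref{inj}, is the strategy of \cite{JR,BJR} for parabolic equations.
\end{remark}

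\begin{remark}
We do not know whether resonant $C^\infty$-solutions can be persistent, nor whether the bound $\|u\|_{k+1}\le C_0$ in (iv) can be dropped. Dynamic stability of $u_{b,c}$ is not claimed, and the transversality part of the Kupka--Smale theorem is not addressed.
\end{remark}

In Section \ref{sec2} we derive the scalar equation for $y$, on which both proofs rest. Theorem \ref{thm1} is proved in Section \ref{sec3}, and Theorem \ref{thm2} in Section \ref{sec4}.

\section{Reduction to a scalar equation}\label{sec2}

\subsection{Integration along characteristics}

In this section the nonlinearity carries a factor $\nu$ and may depend periodically on $t$. We consider the Cauchy problem in the $x$-direction
\begin{equation}\label{side}
u_{tt}-u_{xx}+\nu b(t,x,ju)=0,\qquad u(t,0)=0,\quad u_x(t,0)=y(t).
\end{equation}
Put $\de_\pm:=\de_t\pm\de_x$, $v:=\de_+u$, $w:=\de_-u$, $U:=(u,v,w)$ and
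$$
\beta(t,x,U):=b\big(t,x,u,\tfrac{v+w}2,\tfrac{v-w}2\big).
$$
We abbreviate $\beta(t,x,U(t,x))$ by $\beta(t,x)$. Then $\de_-v=\de_+w=-\nu\beta$, and \eqref{side} becomes
\begin{equation}\label{Volt}
\begin{aligned}
v(t,x)&=y(t+x)+\nu\int_0^x\beta(t+x-\xi,\xi)\,d\xi,\\
w(t,x)&=-y(t-x)-\nu\int_0^x\beta(t-x+\xi,\xi)\,d\xi,\qquad
u(t,x)=\frac12\int_0^x(v-w)(t,\xi)\,d\xi .
\end{aligned}
\end{equation}
This is a Volterra system in $x$, so its linearization is always invertible. Gronwall's inequality and the implicit function theorem give the following standard facts. They hold for functions of a given period on $\Omega$, and also for $y\in C[0,2\pi]$ on the triangle $0\le x\le t\le2\pi-x$.

\begin{itemize}
\item[(S1)] The continuous solution $U$ is unique, and $U(t,x)$ depends only on $y|_{[t-x,t+x]}$. It exists for an open set of data $(y,\nu,b)$. If $\nu=0$ or if $b$ is affine in $ju$, it exists for every continuous $y$.
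\item[(S2)] If $y\in C^j$, then $U\in C^j$, and $\|U\|_j$ is bounded in terms of $\|y\|_j$, $\|U\|_0$ and finitely many derivatives of $\nu b$. For $j\ge1$, the function $u\in C^{j+1}$ solves \eqref{side}.
\item[(S3)] For each $j\ge0$, the map $y\mapsto U$ is smooth from $C^j$ into $C^j$. This map and its derivatives are jointly continuous in $(y,\nu,b)$. It is smooth in parameters on which $b$ depends smoothly. If $b$ is a polynomial in $ju$, it is analytic in $y$ and in the coefficients.
\end{itemize}

\subsection{Differentiation along the reflected characteristic}

For $s\in\R$ consider the two segments
$$
\ell_1(x):=(s+x,x),\qquad \ell_2(x):=(s+2\pi-x,x),\qquad 0\le x\le\pi .
$$
We say that a function of $s$, or of $(s,x)$, is \emph{of order zero} if it is obtained from $\nu$, $s$, $x$, $U\circ\ell_1$ and $U\circ\ell_2$ by finitely many of the following operations: composition with smooth functions (including the derivatives of $b$), integration in $x$, and evaluation at $x=0$ or $x=\pi$. Such functions inherit (S1)--(S3). In particular, they are as smooth as $y$, and their value at $s$ depends only on $y|_{[s,s+2\pi]}$. Examples are
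\begin{gather*}
\Gamma=\int_0^\pi(\beta_w\circ\ell_1+\beta_v\circ\ell_2)\,dx,\qquad
A:=\frac{1-e^{-\nu\Gamma}}{\nu},\\
\al:=\exp\Big(\nu\int_0^\pi\beta_v\circ\ell_2\,dx\Big),\qquad
J:=\int_0^\pi(\beta\circ\ell_2-\beta\circ\ell_1)\,dx .
\end{gather*}
Here $\Gamma$ agrees with \eqref{Gamma}, and $A:=\Gamma$ if $\nu=0$.

\begin{lemma}\label{ident}
There are functions $Q$ and $a_i,d_i$ ($i=1,2,3$) of order zero such that, for $y\in C^1$,
\begin{equation}\label{first}
2\al(s)^{-1}u_{tt}(s+\pi,\pi)=y'(s+2\pi)-e^{-\nu\Gamma(s)}y'(s)+\nu Q(s)
\end{equation}
and
\begin{equation}\label{second}
A'=a_1\,y'(\cdot+2\pi)+a_2\,y'+a_3,\qquad Q'=d_1\,y'(\cdot+2\pi)+d_2\,y'+d_3 .
\end{equation}
If $y$ is $2\pi$-periodic, then
\begin{equation}\label{J}
\al^{-1}J'=Ay'+Q .
\end{equation}
\end{lemma}

\begin{proof}
By approximation we may assume that $y$ is smooth. Put
$$
V:=\de_+v=2v_t+\nu\beta,\qquad W:=\de_-w=2w_t+\nu\beta .
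$$
For a smooth function $F(t,x,U)$, evaluated on the solution, the chain rule gives
\begin{equation}\label{chain}
\de_+F=F_vV+F^+,\qquad \de_-F=F_wW+F^-,
\end{equation}
where $F^+:=F_t+F_x+F_uv-\nu F_w\beta$ and $F^-:=F_t-F_x+F_uw-\nu F_v\beta$ are again smooth functions of $(t,x,U)$. We have $d/dx=\de_+$ along $\ell_1$ and $d/dx=-\de_-$ along $\ell_2$. Therefore
\begin{align*}
\frac{dW}{dx}&=-\nu(\beta_wW+\beta^-)\ \text{ along }\ell_1,& W(s,0)&=-2y'(s)+\nu\beta(s,0),\\
\frac{dV}{dx}&=\nu(\beta_vV+\beta^+)\ \text{ along }\ell_2,& V(s+2\pi,0)&=2y'(s+2\pi)+\nu\beta(s+2\pi,0).
\end{align*}
Put $e_1(\xi,x):=\exp(-\nu\int_\xi^x\beta_w\circ\ell_1)$ and $e_2(\xi,x):=\exp(\nu\int_\xi^x\beta_v\circ\ell_2)$. Solving the two linear ODEs, we get
\begin{equation}\label{VW}
W(\ell_1(x))=-2e_1(0,x)y'(s)+\nu W_0(x),\qquad V(\ell_2(x))=2e_2(0,x)y'(s+2\pi)+\nu V_0(x),
\end{equation}
with the functions of order zero
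\begin{align*}
W_0(x)&:=e_1(0,x)\beta(s,0)-\int_0^xe_1(\xi,x)\beta^-(\ell_1(\xi))\,d\xi,\\
V_0(x)&:=e_2(0,x)\beta(s+2\pi,0)+\int_0^xe_2(\xi,x)\beta^+(\ell_2(\xi))\,d\xi .
\end{align*}
Since $4u_{tt}=V+W-2\nu\beta$, this yields \eqref{first} with
$$
Q:=(2\al)^{-1}\big(V_0(\pi)+W_0(\pi)-2\beta(s+\pi,\pi)\big).
$$
By \eqref{Volt}, $2u_t(s+\pi,\pi)=y(s+2\pi)-y(s)+\nu J(s)$. Hence \eqref{first} implies \eqref{J} for $\nu\ne0$, and by continuity for $\nu=0$.

It remains to prove \eqref{second}. Call an expression admissible if it is an affine function of $y'(s)$ and $y'(s+2\pi)$ with coefficients of order zero. The functions $A$ and $Q$ are smooth functions of three kinds of terms: values of some $F$ at an end point of a segment $\ell_i$, integrals $\int_0^\pi F\circ\ell_i\,dx$, and integrals $\int_0^\pi e_i(x,\pi)\,F\circ\ell_i\,dx$. We show that their $s$-derivatives are admissible.

At each of the three end points, both $V$ and $W$ are admissible, and by \eqref{chain} so is $\de_tF$. Along $\ell_1$, \eqref{chain} and \eqref{VW} give
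$$
\de_s(F\circ\ell_1)=\tfrac12(\de_+F+\de_-F)\circ\ell_1=\tfrac12\tfrac{d}{dx}(F\circ\ell_1)+\text{an admissible term}.
$$
The same holds along $\ell_2$ with $-\frac12\frac{d}{dx}$. Hence $\de_s\int_x^\pi F\circ\ell_i$ is admissible, and so is $\de_se_i(x,\pi)$. In the terms of the third kind we finally integrate $e_i(x,\pi)\frac{d}{dx}(F\circ\ell_i)$ by parts, using that $\de_xe_i(x,\pi)$ is of order zero.
\end{proof}

If $\nu\ne0$ and $u(\cdot,\pi)=0$, then \eqref{first} reads
\begin{equation}\label{neutral}
\nu^{-1}\big(y'(s+2\pi)-y'(s)\big)+A(s)y'(s)+Q(s)=0 .
\end{equation}
For $2\pi$-periodic $y$ the first term is absent, and then we admit $\nu=0$ in \eqref{neutral} and in \eqref{higher} below. Put $D_i:=a_iy'+d_i$ for $i=1,2$.

\begin{lemma}\label{high}
Let $j\ge2$, and let $y\in C^j$ be a periodic solution to \eqref{neutral}. Then $z:=y^{(j)}$ satisfies, in the sense of distributions,
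\begin{equation}\label{higher}
\nu^{-1}\big(z'(\cdot+2\pi)-z'\big)+Az'+D_1z(\cdot+2\pi)+(jA'+D_2)z=r_j .
\end{equation}
Here $r_j\in C^1$, and for $|\nu|\le1$ the norm $\|r_j\|_1$ is bounded in terms of $\|U\|_j$ and finitely many derivatives of $b$.
\end{lemma}

\begin{proof}
The functions $A,Q,a_i,d_i$ belong to $C^j$. By the Leibniz rule, $(Ay')^{(j)}=Az'+jA'z+A^{(j)}y'$ modulo $C^1$. Differentiating \eqref{second} $j-1$ times, we get $A^{(j)}=a_1z(\cdot+2\pi)+a_2z$ and $Q^{(j)}=d_1z(\cdot+2\pi)+d_2z$ modulo $C^1$. All omitted terms are products of derivatives of order at most $j-1$ of $y$ and of functions of order zero.
\end{proof}

\section{Proofs for resonant solutions}\label{sec3}

In Subsections \ref{limit}--\ref{family}, $C^j$ denotes the space of $2\pi$-periodic $C^j$-functions. We write $\hat z_n$ for the Fourier coefficients of $z$, $\langle z\rangle:=\hat z_0$, and
$$
\Lambda z:=(\hat z_1,\dots,\hat z_m)\in\C^m=\R^{2m}.
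$$
We consider \eqref{side} with small $\nu\ge0$ and with $b$ close to $b_*$ and $2\pi$-periodic in $t$. Define
\begin{equation}\label{Edef}
E(y):=\al^{-1}\big(J'+\langle u(\cdot,\pi)\rangle\big)=Ay'+Q+\al^{-1}\langle u(\cdot,\pi)\rangle .
\end{equation}
Since $\langle J'\rangle=0$, the equation $E(y)=0$ implies $\langle u(\cdot,\pi)\rangle=0$ and $Ay'+Q=0$. By \eqref{first} it then implies $u(\cdot,\pi)=0$.

\subsection{The limit equation}\label{limit}

In this subsection $\nu=0$ and $b=b_*$. Put
$$
p^0(s):=\sgn(\sin ms)\,|\sin ms|^\mu,\qquad y^0:=2(p^0)'\in C^k,\qquad I_q:=\int_0^\pi\sin^qs\,ds,\qquad \varrho:=2I_{\mu+1}.
$$

\begin{lemma}\label{base}
We have $E(y^0)=0$, and the function $A$ corresponding to $y^0$ is $A_0(s):=\varrho m\sin ms$. Moreover,
$$
E'(y^0)z=A_0z'+D_0z+Kz,\qquad D_0:=-(k+\tfrac12)A_0',
$$
where $K$ is bounded from $C^{j-1}$ into $C^j$ for $j=1,2,3$.
\end{lemma}

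\begin{proof}
For $\nu=0$ we have $\al=1$ and $u(\cdot,\pi)=\pi\langle y\rangle$. If $y=2p'$ with periodic $p$, then $u=p(t+x)-p(t-x)$. Substituting $\sigma=s-2x$ on $\ell_2$ and $\sigma=s+2x$ on $\ell_1$, we get
$$
J(s)=\int_0^{2\pi}\sin m(s-\sigma)\,\Big[(p'(s)+p'(\sigma))^2-\mu m^2(p(s)-p(\sigma))^2\Big]\,d\sigma .
$$
Let $[Hg](s):=\int_0^{2\pi}\sin m(s-\sigma)\,g(\sigma)\,d\sigma$. Since $H1=0$, this formula and the same substitution in \eqref{Gamma} give
\begin{equation}\label{Jp}
J=2p'\,Hp'+2\mu m^2p\,Hp+H\big(p'^2-\mu m^2p^2\big),\qquad \Gamma=Hp' .
\end{equation}
For $p=p^0$ we have $Hp=-\varrho\cos ms$ and $Hp'=A_0$. The first two terms of $J$ cancel, because $p'\sin ms=\mu m\,p\cos ms$. The third vanishes, because $p^2$ and $p'^2$ are $\pi/m$-periodic. Hence $E(y^0)=0$.

The derivative of \eqref{Jp} at $p=p^0$ in the direction $h$ is
\begin{equation}\label{DJ}
2\Big(A_0h'-\mu A_0'h+p'\,Hh'+\mu m^2p\,Hh+H(p'h'-\mu m^2ph)\Big).
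\end{equation}
Write $z=\langle z\rangle+2h'$ with $\langle h\rangle=0$, and differentiate \eqref{DJ} in $s$. We find that $Kz$ is the sum of $-2\mu A_0''h$ and of an operator of finite rank, which is bounded from $C^0$ into $C^{k-1}$. The latter includes $\langle z\rangle E'(y^0)1$.
\end{proof}

\begin{lemma}\label{kernel}
If $z\in C^1$, $E'(y^0)z=0$ and $\Lambda z=0$, then $z=0$.
\end{lemma}

\begin{proof}
Taking the mean value gives $\langle z\rangle=0$. So $z=2h'$ with $\hat h_n=0$ for $|n|\le m$. By \eqref{DJ}, with $p=p^0$,
\begin{equation}\label{ker1}
\varrho m\,(h'\sin ms-\mu m\,h\cos ms)+H(p'h'-\mu m^2ph)=\text{const}.
\end{equation}
The last term on the left contains only the frequencies $\pm m$. Hence
$$
(n+m+\mu m)\,\hat h_{n+m}=(n-m-\mu m)\,\hat h_{n-m}\quad\text{for }n\ge1,\ n\ne m .
$$
By induction, $\hat h_n=0$ unless $n\in2m\Z$. So $h$ is $\pi/m$-periodic, and after rescaling $s$ we may assume $m=1$. The left-hand side of \eqref{ker1} is then $\pi$-antiperiodic, so the constant is zero, and
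$$
h'\sin s-\mu h\cos s=\kappa\sin s+\tilde\kappa\cos s\quad\text{with }\kappa,\tilde\kappa\in\R .
$$
Adding a constant to $h$ does not change the left-hand side of \eqref{ker1}. In this way we achieve $\tilde\kappa=0$. On $(0,\pi)$ we then have $h=pg$ with $g'=\kappa/p$, and
$$
F:=p'h'-\mu ph=(p'^2-\mu p^2)g+\kappa p',\qquad p'^2-\mu p^2=\mu^2\sin^{2\mu-2}s-\mu(\mu+1)\sin^{2\mu}s .
$$
As $F$ is $\pi$-antiperiodic, \eqref{ker1} says that
\begin{equation}\label{moments}
\kappa I_{\mu+1}+\int_0^\pi F\cos s\,ds=0,\qquad \int_0^\pi F\sin s\,ds=0 .
\end{equation}
We integrate by parts in the first integral. There are no boundary terms, since $g=O(\sin^{-\mu}s)$. Using $(q+1)I_{q+1}=qI_{q-1}$, we get
$$
\int_0^\pi F\cos s\,ds=\kappa I_{\mu+1}-\kappa\Big(\frac{\mu^2I_{\mu-1}}{2\mu-1}-\frac{\mu(\mu+1)I_{\mu+1}}{2\mu+1}\Big)
=\kappa I_{\mu+1}\Big(1-\frac{2\mu(\mu+1)}{4\mu^2-1}\Big).
$$
Since $\mu(\mu+1)<4\mu^2-1$, the first equation in \eqref{moments} gives $\kappa=0$. Thus $g$ is constant, and the second equation reads $-\frac\mu2I_{2\mu+1}\,g=0$. So $g=0$ and $z=0$.
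\end{proof}

\subsection{Linear equations with nodes}

Let $s_1,\dots,s_{2m}$ be the midpoints of the arcs between the zeros of $A_0$.

\begin{lemma}\label{ode}
Let $j\ge1$, and let $D_*\in C^j$ satisfy $-D_*/A_0'>j$ at all zeros of $A_0$. Then there is $C$ such that the following holds for all $(A,D)$ sufficiently close to $(A_0,D_*)$ in $C^j\times C^j$, all $g\in C^j$ and all $c\in\R^{2m}$. The solution to
$$
Az'+Dz=g\ \text{ on }\{A\ne0\},\qquad z(s_i)=c_i\ \ (i=1,\dots,2m),
$$
extends to a function in $C^j$, and $\|z\|_j\le C(\|g\|_j+|c|)$.
\end{lemma}

\begin{proof}
The function $A$ has exactly $2m$ zeros per period, and they are simple. Off the zeros, $z$ is $C^{j+1}$-smooth, and the estimate is clear outside small fixed intervals around them. Consider such an interval, with the zero $\sigma$. Multiplying the equation by $\pm1$, we may assume that $A'>0$ there. Then $D+iA'\le-c_0<0$ on the interval for $0\le i\le j$, with a uniform $c_0$.

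For $s\ne\sigma$, the derivative $z_i:=z^{(i)}$ satisfies $Az_i'+(D+iA')z_i=g_i$. Here $g_i-g^{(i)}$ is a linear combination of $z_0,\dots,z_{i-1}$ with continuous, uniformly bounded coefficients. The solutions of $ds/d\tau=-A(s)$ tend to $\sigma$ from both sides as $\tau\to\infty$, and along them
$$
\frac{dz_i}{d\tau}=(D+iA')z_i-g_i .
$$
Suppose that $g_i$ is continuous at $\sigma$. Then $|z_i|$ is bounded by its values at the ends of the interval plus $\sup|g_i|/c_0$, and $z_i$ has the limit $g_i(\sigma)/(D+iA')(\sigma)$ from both sides. Induction on $i$ completes the proof.
\end{proof}

\begin{lemma}\label{linear}
Let $j\in\{1,3\}$. For all $A$ sufficiently close to $A_0$ in $C^3$, all $g\in C^j$ and all $c\in\R^{2m}$, the problem
$$
Az'+D_0z+Kz=g,\qquad\Lambda z=c
$$
has a unique solution $z\in C^j$. It satisfies $\|z\|_j\le C(\|g\|_j+|c|)$, with $C$ independent of $A$.
\end{lemma}

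\begin{proof}
Since $k+\frac12>3$, Lemma \ref{ode} applies with $D=D_*=D_0$. If $Z_A(g,c)$ denotes its solution, our problem reads
$$
z=Z_A\big(g-Kz,\ c-\Lambda z+(z(s_i))_{i}\big).
$$
This equation has the form ``identity plus compact'' in $C^j$, so it suffices to prove the estimate. Lemma \ref{ode} gives $\|z\|_j\le C(\|g\|_j+|c|+\|z\|_{j-1})$.

Suppose that the last term cannot be dropped. Then there are $A_n\to A_0$, $g_n\to0$, $c_n\to0$ and solutions with $\|z_n\|_{j-1}=1$. A subsequence converges in $C^{j-1}$ to a Lipschitz function $z\ne0$ with $A_0z'+D_0z=-Kz$ and $\Lambda z=0$. As $Kz\in C^1$, Lemma \ref{ode} yields $z\in C^1$. This contradicts Lemma \ref{kernel}.
\end{proof}

\subsection{Construction of the solution family}\label{family}

\begin{lemma}\label{exist}
For all $(\nu,b,c)$ close to $(0,b_*,0)$, the equation $E(y)=0$ has a solution $y=y_{\nu,b,c}\in C^k$ with $\Lambda(y-y^0)=c$, and $y_{0,b_*,0}=y^0$. These solutions are bounded in $C^k$ and depend continuously on $(\nu,b,c)$ in $C^{k-1}$. The corresponding function $A$ has $2m$ simple zeros per period, and at each of them
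\begin{equation}\label{theta}
\theta:=-\frac{kA'+D_1+D_2}{A'}\in\Big(\frac14,\frac34\Big).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence in $C^2$.} We write $A[y]$, $Q[y]$ to indicate the dependence on $y$. For $y=y^0+z$ we have
$$
E(y)=A[y]z'+D_0z+Kz+N(z),
$$
where
$$
N(z):=A[y]\,(y^0)'+Q[y]+\al^{-1}\langle u(\cdot,\pi)\rangle-D_0z-Kz .
$$
Since $(y^0)'\in C^3$, the map $N$ is smooth on $C^1$ and on $C^3$ by (S3), and $N$, $N'$ are jointly continuous in $(z,\nu,b)$. By Lemma \ref{base}, $N(0)=0$ and $N'(0)=0$ for $(\nu,b)=(0,b_*)$. Given $\eta>0$, we can therefore choose $r\in(0,\eta)$ and a neighborhood of $(0,b_*)$ such that $N'(z)$ has norm at most $\eta$, in both spaces, whenever $\|z\|_3\le r$.

For $\|\tilde z\|_3\le r$ let $z=\mathcal T\tilde z$ be the solution to
$$
A[y^0+\tilde z]\,z'+D_0z+Kz=-N(\tilde z),\qquad \Lambda z=c .
$$
Lemma \ref{linear} gives $\|\mathcal T\tilde z\|_3\le C(\eta r+\|N(0)\|_3+|c|)$. Subtracting the equations for two arguments and using $\|(\mathcal T\tilde z_2)'\|_1\le\|\mathcal T\tilde z_2\|_3$, it also gives
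$$
\|\mathcal T\tilde z_1-\mathcal T\tilde z_2\|_1\le C\big(\eta+\|\mathcal T\tilde z_2\|_3\big)\|\tilde z_1-\tilde z_2\|_1 .
$$
We fix a small $\eta$ and then restrict $(\nu,b,c)$. Then $\mathcal T$ preserves the ball $\|z\|_3\le r$ and is a uniform contraction with respect to $\|\cdot\|_1$. By interpolation, the iterates $\mathcal T^n0$ converge in $C^2$, uniformly in the parameters. The same subtraction, made for two values of the parameters, shows that each iterate is continuous in them. So we get solutions $y\in C^2$ which depend continuously on $(\nu,b,c)$.

\emph{The exponents.} Let $\sigma$ be a zero of $A_0$. Near $\sigma$, the function $p^0$ is $\sgn(s-\sigma)|s-\sigma|^\mu$ times an analytic function which is even in $s-\sigma$ and does not vanish. As $k$ is odd,
\begin{equation}\label{sing}
(y^0)^{(k)}(s)=c_\sigma\sgn(s-\sigma)|s-\sigma|^{1/2}+O(|s-\sigma|^{5/2}),\qquad c_\sigma\ne0,
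\end{equation}
and this expansion may be differentiated once. Insert it into \eqref{higher} with $j=k$. Since $r_k\in C^1$, the terms of order $|s-\sigma|^{1/2}$ cancel, which means that $\theta=\frac12$ for $y^0$. By continuity, \eqref{theta} holds for all nearby parameters.

\emph{Regularity.} Suppose that the solutions are bounded in $C^j$, where $2\le j<k$. Off the zeros of $A$ we have $y'=-Q/A\in C^j$. There $z=y^{(j)}$ is a classical solution to
$$
Az'+(jA'+D_1+D_2)z=r_j .
$$
The coefficients are $C^1$-close to those for $y^0$, and for $y^0$ we have
$$
-(jA'+D_1+D_2)/A'=k-j+\tfrac12>1\quad\text{at the zeros of }A_0 .
$$
Lemma \ref{ode}, applied in $C^1$, shows that the solutions are bounded in $C^{j+1}$. By induction they are bounded in $C^k$, and continuity in $C^{k-1}$ follows by interpolation.
\end{proof}

\subsection{An obstruction at the nodes}

We now show that any detuning of the period excludes a singularity like \eqref{sing} at half of the nodes. Let $g_\tau(s):=(2\pi\tau)^{-1/2}e^{-s^2/(2\tau)}$. For a bounded continuous function $z$ put
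$$
\Phi_{z,\sigma}(\tau):=-\int_\R g_\tau'(s-\sigma)\,z(s)\,ds,\qquad\tau>0 .
$$
This is a Gaussian average of $z'$ around $\sigma$.

\begin{lemma}\label{Gauss}
For every $C_1$ there is $C_2$ with the following property. Let $0<\nu\le1$ and $\delta\in\R$. Suppose that
\begin{equation}\label{detuned}
\nu^{-1}\big(z'(\cdot+\delta)-z'\big)+Az'+D_1z(\cdot+\delta)+(kA'+D_2)z=r
\end{equation}
holds on $\R$ in the sense of distributions, where $\|z\|_0$, $\|A\|_2$, $\|D_1\|_1$, $\|D_2\|_1$ and $\|r\|_1$ are at most $C_1$. Let $\sigma$ be a zero of $A$ at which \eqref{theta} holds, and let $a:=A'(\sigma)$ satisfy $|a|\ge1/C_1$ and $\tau_0:=-\delta/(\nu a)\ge0$.

If $\Phi_{z,\sigma}(\tau)$ stays bounded as $\tau\downarrow\tau_0$, which is automatic for $\tau_0>0$, then
$$
|\Phi_{z,\sigma}(\tau)|\le C_2\quad\text{for all }\tau>\tau_0 .
$$
\end{lemma}

\begin{proof}
Take $\sigma=0$ and $\tau>\tau_0$, so that $|\delta|\le\nu C_1\tau$. Write $g=g_\tau$ and $\Phi=\Phi_{z,0}$. All $O$-terms below depend only on $C_1$. We use that
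$$
\Phi'=-\tfrac12\int g'''z\,ds,\qquad (sg')'=-\tau g'''-g',\qquad \int|g^{(i)}|\,ds=\text{const}\cdot\tau^{-i/2},
$$
and that $\int(|sg'|+s^2|g''|)\,ds$ does not depend on $\tau$.

Test \eqref{detuned} with $-g'$. The first term gives
$$
\frac1\nu\int\big(g''(s-\delta)-g''(s)\big)z\,ds=\frac{2\delta}\nu\Phi'+O\Big(\frac{\delta^2}{\nu\tau^2}\Big)=-2a\tau_0\Phi'+O(1).
$$
Since $A=as+O(s^2)$ and $A'=a+O(|s|)$, the second term gives
$$
\int(Ag')'z\,ds=a\int(sg')'z\,ds+O(1)=a(2\tau\Phi'+\Phi)+O(1).
$$
In the other two terms on the left, freezing the coefficients at $s=0$ costs $O(1)$, and then removing the shift costs $O(|\delta|/\tau)=O(1)$. So they give $-\theta a\Phi+O(1)$. The right-hand side gives $\int gr'\,ds=O(1)$. Altogether,
$$
2(\tau-\tau_0)\Phi'(\tau)+(1-\theta)\Phi(\tau)=O(1).
$$
With $\kappa:=(1-\theta)/2>1/8$, this means $\big((\tau-\tau_0)^\kappa\Phi\big)'=O\big((\tau-\tau_0)^{\kappa-1}\big)$. Integration from $\tau_0$ to $\tau$ yields the claim.
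\end{proof}

\begin{lemma}\label{unbounded}
Let $(\nu,b,c)$ be sufficiently close to $(0,b_*,0)$, let $z:=y_{\nu,b,c}^{(k)}$, and let $\sigma$ be a zero of the corresponding function $A$. Then $\Phi_{z,\sigma}(\tau)$ is unbounded as $\tau\downarrow0$.
\end{lemma}

\begin{proof}
By Lemmas \ref{high} and \ref{exist}, Lemma \ref{Gauss} applies with $\delta=0$, where $\nu$ plays no role, and with the same $C_1$, $C_2$ for all parameters. For $y^0$, \eqref{sing} shows that $|\Phi_{z,\sigma}(\tau)|$ grows like $\tau^{-1/4}$ as $\tau\downarrow0$. So there is $\tau_1>0$ with $|\Phi_{z,\sigma}(\tau_1)|>C_2$ at all zeros of $A_0$.

The number $\Phi_{z,\sigma}(\tau_1)$ is continuous in $\sigma$ and, after an integration by parts, in $y\in C^{k-1}$. Hence the inequality persists for nearby parameters, and Lemma \ref{Gauss} gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Fix a small $\nu>0$. The map
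$$
b\mapsto\tilde b,\qquad \tilde b(x,\cdot):=\nu^{-2}b(x,\nu\,\cdot),
$$
is a homeomorphism of $\B$ which fixes $b_*$. A function $u=\nu\tilde u$ solves \eqref{forced} if and only if $\tilde u$ solves the Dirichlet problem with the nonlinearity $\nu(\tilde b-\ve\nu^{-2}f(t/T,x))$. We define $u_{b,c}$ as $\nu$ times the solution to \eqref{side} with the data $(y_{\nu,\tilde b,c},\nu,\tilde b)$. Its continuity follows from Lemma \ref{exist} and (S3).

\emph{(i)} We have $\widehat{y^0}_n=0$ for $0<n<m$, and $\widehat{y^0}_m>0$. Let $\mathcal C$ be a small ball, close to the origin, in the hyperplane $\{c\in\C^m:c_m\in\R\}$. If $m\ge2$, we choose it so that $c_1\ne0$ and $|\arg c_1|<\pi/m$ on $\mathcal C$. Suppose that $S_\vp u_{b,c}=u_{b,c'}$. The $m$-th Fourier coefficients of the traces are positive, so $e^{im\vp}=1$. If $m\ge2$, then also $e^{i\vp}c_1=c_1'$. In either case $\vp\in2\pi\Z$ and $c=c'$.

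\emph{(ii)} The function $\Gamma$ is $2\pi$-periodic and vanishes at the zeros of $A$, so \eqref{nonres} fails. We have $u_{b,c}\in C^{k+1}$ by (S2). If $u_{b,c}$ were in $C^{k+2}$, then $z=y^{(k)}$ would be $C^1$-smooth and $\Phi_{z,\sigma}$ would be bounded, contrary to Lemma \ref{unbounded}.

\emph{(iii)} Apply Lemma \ref{exist} to $\tilde b-\ve\nu^{-2}f((t-\vp)/(2\pi),x)$, which is close to $\tilde b$ uniformly in $\vp$. Then apply $\nu S_\vp$ to the solution obtained.

\emph{(iv)} Suppose the contrary. Then there are $\ve_n\to0$, $T_n\to2\pi$ with $\delta_n:=2\pi-T_n\ne0$, and $T_n$-periodic solutions $u_n$ which are bounded in $C^{k+1}$ and approach the orbit of $u_{b,c}$. Passing to a subsequence and shifting the time, we may assume that all $\delta_n$ have the same sign and that $u_n\to u_{b,c}$ in $C^k$ on compact sets.

Let $y_n$ be the trace of $u_n/\nu$, and let $A_n$ be the corresponding function $A$. By Lemma \ref{high} and $T_n$-periodicity, $z_n:=y_n^{(k)}$ satisfies \eqref{detuned} with $\delta=\delta_n$. All norms in Lemma \ref{Gauss} are bounded uniformly in $n$, and the coefficients converge in $C^1$ on compact sets to those for $y=y_{\nu,\tilde b,c}$.

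The signs of $A'$ at the zeros of $A$ alternate. Hence we can choose a zero $\sigma$ with $\delta_nA'(\sigma)<0$. There are zeros $\sigma_n\to\sigma$ of $A_n$. For large $n$, \eqref{theta} holds at $\sigma_n$, and
$$
0<\tau_n:=-\frac{\delta_n}{\nu A_n'(\sigma_n)}\to0 .
$$
Lemma \ref{Gauss} gives $|\Phi_{z_n,\sigma_n}(\tau)|\le C_2$ for $\tau>\tau_n$, with $C_2$ independent of $n$. In the limit, $|\Phi_{y^{(k)},\sigma}(\tau)|\le C_2$ for all $\tau>0$. This contradicts Lemma \ref{unbounded}. \qed

\medskip
Corollary \ref{cor} is the case $m=1$, $k=5$, because $b_*+\gamma u_t$ is an interior point of $\mathcal U$ for small $\gamma$.

\section{Proofs for non-resonant solutions}\label{sec4}

In this section $\nu=1$ and $b\in\B$. Unless stated otherwise, $u$ is a nonstationary, non-resonant solution to \eqref{eq} with minimal period $T$, and $y=u_x(\cdot,0)$. By (S1), $y$ is not constant. A function is called $\rho$-periodic if the shift by $T$ multiplies it by $\rho$, and $\iint$ denotes the integral over $[0,T]\times[0,\pi]$.

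\subsection{A $C^1$-smooth formulation}\label{formul}

For periodic Cauchy data $y\in C^1$ in \eqref{side}, define
\begin{equation}\label{Ecal}
\E(y):=2\al^{-1}\,[(\de_t^2-1)u](\cdot+\pi,\pi).
\end{equation}
It vanishes if and only if $u(\cdot,\pi)=0$. By \eqref{first},
$$
\E(y)=Py'+R,\qquad [Pz](s):=z(s+2\pi)-e^{-\Gamma(s)}z(s),
$$
with $R$ of order zero. Under \eqref{nonres}, $P$ is invertible on the continuous functions of at most linear growth. If the sum in \eqref{nonres} is positive, respectively negative, then $[P^{-1}g](s)$ equals
\begin{equation}\label{Pinv}
\sum_{n\ge1}e^{-\sum_{i=1}^{n-1}\Gamma(s-2\pi i)}g(s-2\pi n),\quad\text{respectively}\quad
-\sum_{n\ge0}e^{\sum_{i=0}^{n}\Gamma(s+2\pi i)}g(s+2\pi n).
\end{equation}
The weights decay exponentially. Hence $P^{-1}$ preserves $C^j$-smoothness of $\rho$-periodic functions, $|\rho|=1$, whenever $\Gamma\in C^j$. For a solution we have $y'=-P^{-1}R$. By induction, $y$ and $u$ are $C^\infty$-smooth.

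Let $h_z$ be the solution to $Lh=0$ with $h(\cdot,0)=0$ and $h_x(\cdot,0)=z$. Lemma \ref{ident}, applied to this linear equation, gives
\begin{equation}\label{M}
Mz:=2\al^{-1}[(\de_t^2-1)h_z](\cdot+\pi,\pi)=Pz'+R_1z,\qquad |R_1z(s)|\le C\max_{[s,s+2\pi]}|z| .
\end{equation}
At a solution, $M$ is the derivative of $\E$.

Now we let the period vary. For $1$-periodic $\eta\in C^1$ put $y:=\eta(\cdot/T)$ and
$$
\F(T,\eta,b)(\tau):=[P^{-1}\E(y)](T\tau)=T^{-1}\eta'(\tau)+[P^{-1}R](T\tau).
$$

\begin{lemma}\label{C1}
Near a non-resonant solution, $\F(\cdot,\cdot,b)$ is a $C^1$-map from $\R\times C^1$ into $C^0$. This map and its derivative are jointly continuous in $(T,\eta,b)$, and $\F$ is $C^1$-smooth if $b$ varies in a finite-dimensional affine space. The operator $\de_\eta\F$ is Fredholm of index zero. The solution is nondegenerate if and only if $\de_{(T,\eta)}\F$ is surjective.
\end{lemma}

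\begin{proof}
The equation is autonomous. So, by (S1) and (S3), $\Gamma(s)$ and $R(s)$ are fixed smooth functionals of $y(s+\cdot)\in C[0,2\pi]$. The map which sends $(T,\eta)$ to the function
$$
(\tau,\xi)\in\R\times[0,2\pi]\mapsto\eta\big(\tau+(\xi+2\pi i)/T\big)
$$
is $C^1$-smooth from $\R\times C^1$ into $C^0$, and its derivative is $O(1+|i|)$. Hence the terms of the series \eqref{Pinv} for $[P^{-1}R](T\tau)$ are $C^1$-maps. Condition \eqref{nonres} persists nearby, so this series and its derivative converge locally uniformly. This proves the smoothness claims.

The operator $\de_\eta\F$ is $T^{-1}d/d\tau$ plus an operator which is bounded on $C^0$. So it has index zero, and $\de_{(T,\eta)}\F$ has index one. At a solution, the latter maps $(\dot T,\dot\eta)$ to $[P^{-1}Mz](T\tau)$, where
$$
z(s):=\dot\eta(s/T)-\dot Tsy'(s)/T .
$$
These are exactly the $C^1$-functions with $z(\cdot+T)=z-\dot Ty'$. For them $h_z(\cdot,\pi)$ is periodic, so $Mz=0$ means $h_z(\cdot,\pi)=0$. Thus the kernel corresponds to the real solutions to \eqref{lin} and \eqref{crit} with $\rho=1$. It is one-dimensional if and only if $1$ is not critical.
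\end{proof}

To remove the time shifts near a solution $\eta_0$, we use a \emph{phase condition} $\int_0^1(\eta-\eta_0)\eta_0'\,d\tau=0$. Every nearby $\eta$ has a unique small shift which satisfies it. By the implicit function theorem, a nondegenerate solution has a \emph{continuation} to all nearby $b$, which is locally unique up to shifts. Its period stays minimal, since otherwise the limit would be stationary or would have a period $T/i$ with $i\ge2$.

\begin{lemma}\label{closed}
Let $u_n$ and $u$ be nonstationary, non-resonant solutions for nonlinearities $b^n\to b$, with minimal periods $T_n\to T$, and let $u_n\to u$ in $C^2$ on compact sets. If $\rho_n$ is critical for $u_n$ and $\rho_n\to\rho$, then $\rho$ is critical for $u$.
\end{lemma}

\begin{proof}
Take $h_n$, $c_n$ as in \eqref{crit}, and put $z_n:=\de_xh_n(\cdot,0)$. Fix $s_0$ with $y'(s_0)\ne0$. Adding a multiple of $\de_tu_n$ to $h_n$ and normalizing, we achieve
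$$
z_n(s_0)=0,\qquad \max_{[0,T_n]}|z_n|+|c_n|=1 .
$$
By \eqref{crit}, $|z_n(s)|\le C(1+|s|)$ uniformly in $n$, and each $z_n'$ grows at most linearly. So \eqref{M} gives $z_n'=-P^{-1}R_1z_n$, with the operators belonging to $u_n$. Hence $|z_n'(s)|\le C(1+|s|)$ uniformly in $n$.

Along a subsequence, $c_n\to c$ and $z_n\to z$ locally uniformly, and by the same formula $z_n'\to z'$. The function $h_z$ satisfies \eqref{lin} and \eqref{crit}. If $z$ were zero, then so would be $c$, contrary to the normalization. Since $z(s_0)=0$, the function $h_z$ is not a multiple of $u_t$.
\end{proof}

\subsection{Fredholm alternative}

Let $L^*\psi:=\psi_{tt}-\psi_{xx}+b_2\psi-(b_3\psi)_t-(b_4\psi)_x$. By an \emph{adjoint solution} we mean a solution to $L^*\psi=0$ with both Dirichlet conditions. For a smooth function $F$ on $\Omega$, let $h^F$ solve $Lh=F$ with zero Cauchy data at $x=0$, and put
$$
\widetilde F:=2\al^{-1}[(\de_t^2-1)h^F](\cdot+\pi,\pi).
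$$

\begin{lemma}\label{Fred}
Let $|\rho|=1$. On $\rho$-periodic functions, $M:C^1\to C^0$ is Fredholm of index zero. Let $X$ be a real vector space of smooth $\rho$-periodic functions on $\Omega$. Suppose that for every $\bar\rho$-periodic adjoint solution $\psi\ne0$ there is $F\in X$ with $\re\iint\psi F\ne0$. Then
$$
\im M+\{\widetilde F:F\in X\}=C^0 .
$$
For $\rho=\pm1$ the same holds with real-valued functions throughout.
\end{lemma}

\begin{proof}
In \eqref{M}, $P$ is an isomorphism and $R_1:C^1\to C^0$ is compact. This gives the index. As above, $z$ is smooth if $Mz$ is smooth.

Let $d:=\dim\ker M$. This is the dimension of the space of $\rho$-periodic solutions to \eqref{lin}. Let $d^*$ be the dimension of the space of $\bar\rho$-periodic adjoint solutions. Among the smooth $\rho$-periodic $F$, let $X_0$ consist of those for which $Lh=F$ has a $\rho$-periodic solution with Dirichlet conditions. We have $F\in X_0$ if and only if $\widetilde F\in\im M$, and every $F\in X_0$ is annihilated by the adjoint solutions. Hence
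$$
d^*\le\codim X_0\le d .
$$
For $L^*$ the function $\Gamma$ is replaced by $-\Gamma$, so \eqref{nonres} holds again, and the same argument gives $d\le d^*$. Therefore $F\mapsto\widetilde F$ induces an isomorphism from the quotient by $X_0$ onto the cokernel of $M$, and the functionals $F\mapsto\re\iint\psi F$ exhaust the real dual of this quotient. The claim follows.
\end{proof}

\subsection{Analyticity and localized perturbations}

Wave equations have no unique continuation from small open sets. We compensate for this by working at polynomial nonlinearities, which are dense in $\B$.

\begin{lemma}\label{anal}
Let $b$ be a polynomial. Then $u$ is real-analytic on $\Omega$, and so is every $\rho$-periodic solution to \eqref{lin} with $|\rho|=1$.
\end{lemma}

\begin{proof}
On $T$-periodic functions, the map $\E:C^1\to C^0$ is analytic near $y$ and commutes with shifts. Let $\Pi$ consist of finitely many Fourier coefficients, chosen so that it is injective on $\ker M$. By Lemma \ref{Fred}, $(M,\Pi)$ has a bounded left inverse $Y$. Then $\tilde y\mapsto Y(\E(\tilde y),\Pi\tilde y)$ is an analytic diffeomorphism near $y$. It sends $S_\vp y$ to $Y(0,\Pi S_\vp y)$, which is analytic in $\vp$. So $\vp\mapsto S_\vp y\in C^1$ is analytic.

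By (S3), $u(\cdot,x)$ and $u_x(\cdot,x)$ are analytic for every $x$. The Cauchy--Kovalevskaya theorem and local uniqueness for the Cauchy problem in the $x$-direction show that $u$ is analytic on $\Omega$.

Now let $z\in\ker M$ be $\rho$-periodic, and choose $\Pi$ and $Y$ for $\rho$-periodic functions. The operator $M_\vp:=S_\vp MS_{-\vp}$ belongs to the shifted coefficients of $L$, so it is analytic in $\vp$. For small $\vp$,
$$
S_\vp z=[Y(M_\vp,\Pi)]^{-1}Y(0,\Pi S_\vp z).
$$
The right-hand side is analytic in $\vp$, and we conclude as before.
\end{proof}

Let $\Omega_0$ be the set of all $(t,x)$ with $0<x<\pi$ such that $u_t(t,x)\ne0$ and $ju(t',x)\ne ju(t,x)$ for all $t'\notin t+T\Z$.

\begin{lemma}\label{inj}
Let $b$ be a polynomial. Then $\Omega_0$ is open and dense in $\Omega$. Moreover, let $F:\Omega\to\R$ and $\zeta:\Omega\to\R^3$ be smooth, $T$-periodic and supported in $\Omega_0$, with $\zeta\cdot ju_t=0$. Then there are $g,\tilde g\in\B$ with
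$$
g(x,ju)=F,\qquad \tilde g(x,ju)=0,\qquad (\de_2\tilde g,\de_3\tilde g,\de_4\tilde g)(x,ju)=\zeta\quad\text{on }\Omega .
$$
\end{lemma}

\begin{proof}
Where $u_t\ne0$, the map $u(\cdot,x)$ is locally injective, uniformly for nearby points. Together with the compactness of $\R/T\Z$, this shows that $\Omega_0$ is open.

Suppose that an open set $O\ne\emptyset$ does not meet $\Omega_0$. By analyticity we may assume that $u_t\ne0$ on $O$. Consider the surface
$$
\{(t,x,\vp)\in O\times(0,T):\ u(t+\vp,x)=u(t,x),\ u_t(t+\vp,x)\ne0\}.
$$
It is covered by countably many smooth graphs $\vp=\vp_i(t,x)$ over closed discs. Above every point of $O$ lies a point of the surface with $ju(t+\vp,x)=ju(t,x)$, and there $\nabla\vp_i=0$. By Baire's theorem, some $\vp_i$ is constant on an open set. By analyticity this constant is a period of $u$, which contradicts the minimality of $T$.

For the second claim we use a partition of unity. So let the supports be close, modulo $T$, to one point $(t_0,x_0)\in\Omega_0$. Let $t=\vartheta(x,\cdot)$ be the local inverse of $u(\cdot,x)$. Take a cut-off function $\chi(x,\xi)$, $\xi\in\R^3$, which equals one near $(x_0,ju(t_0,x_0))$. By the definition of $\Omega_0$, we can make its support so small that $(x,ju(t,x))\in\operatorname{supp}\chi$ implies $\vartheta(x,u(t,x))=t$ modulo $T$. With $\vartheta=\vartheta(x,\xi_1)$, the functions
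$$
g(x,\xi):=\chi(x,\xi)F(\vartheta,x),\qquad \tilde g(x,\xi):=\chi(x,\xi)\,\zeta(\vartheta,x)\cdot\big(\xi-ju(\vartheta,x)\big)
$$
have the required properties. The derivative of $\vartheta$ does not contribute, because $\zeta\cdot ju_t=0$.
\end{proof}

\subsection{Moving multipliers off the unit circle}

Let $\G$ be the space of all $g\in\B$ with $g(x,ju)=0$ on $\Omega$. If $b$ is replaced by $b+g$ with $g\in\G$, then $u$ remains a solution and $L$ is replaced by $L+L_g$, where
$$
L_gh:=(\de_2g,\de_3g,\de_4g)(x,ju)\cdot jh .
$$

\begin{lemma}\label{Wronski}
Let $b$ be a polynomial, $|\rho|=1$ and $\rho\ne1$. Let $h\ne0$ be a $\rho$-periodic solution to \eqref{lin}, and let $\psi\ne0$ be a $\bar\rho$-periodic adjoint solution. If $\rho=-1$, suppose that both are real. Then $\re\iint\psi L_gh\ne0$ for some $g\in\G$.
\end{lemma}

\begin{proof}
Suppose the contrary, and put $q:=h/u_t$ on $\Omega_0$. In Lemma \ref{inj}, the components $\zeta_2$ and $\zeta_3$ can be chosen freely, and $\zeta\cdot jh=u_t(\zeta_2q_t+\zeta_3q_x)$. Hence
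$$
\re(\psi q_t)=\re(\psi q_x)=0\quad\text{on }\Omega_0 .
$$
The set $O:=\Omega_0\cap\{\psi\ne0\}$ is open and nonempty. The function $q$ is not constant on any open set, since otherwise $h$ would be a multiple of $u_t$ by Lemma \ref{anal}. For $\rho=-1$ this is already a contradiction.

Let $\rho\notin\R$. On $O$, the differential of $q$ has real rank at most one. So on a smaller open set $q=Z(\vartheta)$, where $\vartheta$ is a real function with $\nabla\vartheta\ne0$, and $Z$ is a curve in $\C$ with $Z'\ne0$. From $Lh=Lu_t=0$ we get
\begin{equation}\label{curve}
Z''(\vartheta)\,u_t\,(\vartheta_t^2-\vartheta_x^2)+Z'(\vartheta)\Big(u_t(\vartheta_{tt}-\vartheta_{xx})+(2u_{tt}+b_3u_t)\vartheta_t+(b_4u_t-2u_{tx})\vartheta_x\Big)=0 .
\end{equation}

Suppose first that $Z''/Z'$ is real everywhere. Then $Z$ lies on a straight line. So $\re(ah)=cu_t$ for some $a\in\C\setminus\{0\}$ and $c\in\R$, on an open set and hence on $\Omega$. Shifting by $T$ and by $2T$, we get $\re(a(\rho-1)h)=\re(a(\rho^2-1)h)=0$. Since $\rho+1\notin\R$, this gives $h=0$, a contradiction.

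Otherwise $Z'$ and $Z''$ are linearly independent over $\R$ on an open set, and both real coefficients in \eqref{curve} vanish there. The first gives $\vartheta_x=\pm\vartheta_t\ne0$, and hence $\vartheta_{tt}=\vartheta_{xx}$. The second then gives
$$
2\de_\mp u_t+(b_3\pm b_4)u_t=0 .
$$
By analyticity this holds on $\Omega$. It is a linear ODE for $u_t$ along characteristics, and $u_t=0$ at $x=0$. So $u$ is stationary, again a contradiction.
\end{proof}

\begin{lemma}\label{hyp}
Let $b\in\B$, and let $u$ be nondegenerate. Then there are nonlinearities arbitrarily close to $b$ for which the continuation of $u$ is hyperbolic.
\end{lemma}

\begin{proof}
By Lemma \ref{closed}, nondegeneracy persists under small perturbations. So we may assume that $b$ is a polynomial. For $g_1,\dots,g_l\in\G$ and small $\la\in\R^l$, let $M_\la$ be the operator \eqref{M} for $b+\sum\la_ig_i$. If $z\in\ker M_0$ is $\rho$-periodic, then $\de_{\la_i}M_\la z|_{\la=0}=-\widetilde F_i$ with $F_i:=L_{g_i}h_z$.

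\emph{The multiplier $-1$.} Consider the smooth map $(\la,z)\mapsto M_\la z$ on real $(-1)$-periodic functions $z\ne0$. Its zeros with $\la=0$ and $\|z\|_0=1$ form a compact set. By Lemmas \ref{Fred} and \ref{Wronski}, we can choose $g_1,\dots,g_l$ such that the derivative is surjective at all of them. The formula $z'=-P^{-1}R_1z$ shows that normalized zeros with small $\la$ are $C^1$-close to this compact set. So the derivative is surjective at all zeros with small $\la$, and these zeros form a smooth manifold of dimension $l$.

By Sard's theorem there are arbitrarily small $\la$ for which $\ker M_\la\setminus\{0\}$ is discrete, and hence empty. Then $-1$ is not critical. This property persists by Lemma \ref{closed}. So we may again assume that $b$ is a polynomial, and now neither $1$ nor $-1$ is critical.

\emph{Nonreal multipliers.} By Lemma \ref{closed}, there is a fixed neighborhood of $\{1,-1\}$ which contains no critical $\rho$ for any nearby nonlinearity. The other points of the unit circle have the form $e^{i\omega T}$, where $\omega$ is an interior point of a compact set on which $e^{i\omega T}\ne\pm1$. Consider the smooth map
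$$
(\la,\omega,z)\mapsto e^{-i\omega s}M_\la(e^{i\omega s}z)
$$
on complex-valued $T$-periodic functions $z\ne0$. Its normalized zeros with $\la=0$ again form a compact set. As before, Lemmas \ref{Fred} and \ref{Wronski} provide $g_1,\dots,g_l$ such that the zeros with small $\la$ form a manifold, now of real dimension $l+1$.

By Sard's theorem there are arbitrarily small $\la$ for which the zeros $(\omega,z)$ form a manifold of real dimension one. This set is invariant under multiplication of $z$ by nonzero complex numbers, so it is empty.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

For $n\ge1$, let $\mathcal S_n(b)$ be the set of all pairs $(T,u)$, where $u$ is a smooth $T$-periodic solution to \eqref{eq}, such that
\begin{gather*}
\frac1n\le T\le n,\qquad\|u\|_3\le n,\qquad \|S_{T/i}u-u\|_0\ge\frac1{ni}\ \text{ for all integers }i\ge2,\\
\min_s\Big|\sum_{i=0}^{n_0-1}\Gamma(s+2\pi i)\Big|\ge\frac1n\ \text{ for some }n_0\le n .
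\end{gather*}
Its elements are nonstationary and non-resonant, with minimal period $T$. Conversely, every such solution belongs to some $\mathcal S_n(b)$, because $i\|S_{T/i}u-u\|_0\to T\|u_t\|_0>0$ as $i\to\infty$.

We need the following compactness property. Let $b^i\to b$ and $(T_i,u_i)\in\mathcal S_n(b^i)$. Then a subsequence converges, in $C^2$ on compact sets, to a non-resonant solution for $b$. The limit is smooth by Subsection \ref{formul}, and so it belongs to $\mathcal S_n(b)$.

Let $\mathcal R_n$ be the set of all $b$ for which every element of $\mathcal S_n(b)$ is hyperbolic. It is open by compactness and Lemma \ref{closed}. We show that it is dense. Then $\mathcal R:=\bigcap_n\mathcal R_n$ is the required set.

Let $b$ be a polynomial. At an element of $\mathcal S_n(b)$, the derivative of $\F$ with respect to $b$ in the direction $g$ is $-[P^{-1}\widetilde F](T\tau)$, with $F:=g(x,ju)$. By Lemma \ref{inj}, for every real $T$-periodic adjoint solution $\psi\ne0$ there is $g\in\B$ with $\iint\psi\,g(x,ju)\ne0$. By approximation, $g$ can be taken to be a polynomial. Lemma \ref{Fred} and compactness now give polynomials $g_1,\dots,g_l$ such that, with $b^\la:=b+\sum\la_ig_i$, the derivative of
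$$
(T,\eta,\la)\mapsto\F(T,\eta,b^\la)
$$
is surjective at $\la=0$ and at all elements of $\mathcal S_n(b)$.

Near each of these elements, the zeros which satisfy the phase condition form a $C^1$-manifold of dimension $l$. By compactness, finitely many of these manifolds contain, up to shifts, all elements of $\mathcal S_n(b^\la)$ for all small $\la$. Sard's theorem for $C^1$-maps between manifolds of equal dimension gives an arbitrarily small $\la$ which is a regular value of all their projections onto $\R^l$. For this $\la$, the operator $\de_{(T,\eta)}\F$ is surjective on $\mathcal S_n(b^\la)$.

By Lemma \ref{C1}, all elements of $\mathcal S_n(b^\la)$ are nondegenerate. Hence they form finitely many orbits. For $\tilde b$ in a small neighborhood of $b^\la$, these orbits have nondegenerate continuations, and by compactness these contain $\mathcal S_n(\tilde b)$. By Lemmas \ref{closed} and \ref{hyp}, each continuation is hyperbolic for an open and dense set of $\tilde b$ in this neighborhood. The intersection of these finitely many sets lies in $\mathcal R_n$. Since polynomials are dense in $\B$, so is $\mathcal R_n$. \qed

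\medskip
We finish with the two variants mentioned in the introduction. Membership in $\mathcal R_n$ depends only on the restriction of $b$ to a compact set. So the perturbations can be cut off, and $\mathcal R_n$ is open and dense in the Whitney topology as well. This proves Remark \ref{subchar}.

For Remark \ref{Robin}, let the condition at $x=\pi$ be $u_x+\gamma_0u=0$. Replace $(\de_t^2-1)u$ in \eqref{Ecal} by $(\de_t+1)(u_x+\gamma_0u)$, and do likewise in the definitions of $M$ and $\widetilde F$. Since $4u_{tx}=V-W$, formula \eqref{VW} gives
$$
[Pz](s)=z(s+2\pi)+e^{-\Gamma(s)}z(s),
$$
which changes only signs in \eqref{Pinv}. The adjoint condition $\psi_x+(\gamma_0+b_4)\psi=0$ is of the same type. The condition at $x=\pi$ enters Section \ref{sec4} in no other way.

\end{document}
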